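\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\renewcommand{\qedsymbol}{$\blacksquare$}
\numberwithin{equation}{thm}
\def\bight{\operatorname{bight}}
\def\cd{\operatorname{cd}}
\def\diag{\operatorname{diag}}
\def\fd{\operatorname{fd}}
\def\ge{\geqslant}
\def\Gm{\mathbb{G}_{\mathrm{m}}}
\def\grade{\operatorname{grade}}
\def\H{\mathrm{H}}
\def\height{\operatorname{ht}}
\def\Ker{\operatorname{Ker}}
\def\le{\leqslant}
\def\ltensor{\otimes^{\mathbf{L}}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\OO{\mathcal{O}}
\def\p{\mathfrak{p}}
\def\pd{\operatorname{pd}}
\def\q{\mathfrak{q}}
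\def\RG{\mathbf{R}\Gamma}
\def\SL{\mathrm{SL}}
\def\Spec{\operatorname{Spec}}
\def\supp{\operatorname{supp}}
\def\Supp{\operatorname{Supp}}
\def\Tor{\operatorname{Tor}}
\def\V{\mathrm{V}}
\def\wdim{\operatorname{wd}}
\def\X{\mathcal{X}}
\def\Z{\mathbb{Z}}
\begin{document}
\title{Optimal bounds for cohomological dimension in terms of $n$-wide subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $\Phi$ be a specialization-closed subset of the spectrum of a commutative noetherian ring $R$ of dimension $d$.
We compare $\cd\Phi$ with the least integer $n$ such that the modules with small support outside $\Phi$ form an $n$-wide subcategory.
When $R$ is regular, we show that $n$ is the big height of $\Phi$ and that $d-\lfloor(d-1)/n\rfloor$ is the optimal upper bound for $\cd\Phi$.
In particular, Faltings' bound holds over ramified regular local rings.
For arbitrary rings we determine all the triples $(n,\cd\Phi,d)$ that occur.
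It turns out that $n=2$ and $\cd\Phi=d-1$ can hold together in every dimension $d\ge3$.
\end{abstract}
\maketitle

\section{Introduction}

A basic question on local cohomology is how far the cohomological dimension $\cd I$ of an ideal $I$ is controlled by the closed set that $I$ defines.
Let $R$ be a regular local ring of dimension $d\ge1$, and suppose that the minimal primes of $I$ have height at most $n$, where $n\ge1$.
In 1980, Faltings \cite{Fal} proved that
$$
\cd I\le d-\left\lfloor\frac{d-1}{n}\right\rfloor
$$
if $R$ contains a field.
Lyubeznik \cite{Lyu} showed that this bound is attained, and Huneke and Lyubeznik \cite{HL} refined it under irreducibility hypotheses.
Progress in mixed characteristic is recent.
Batavia \cite{Bat} has proved Faltings' bound for unramified regular local rings, and Scheffelin \cite{Sch} has proved the second vanishing theorem, a criterion for $\cd I\le d-2$, for ramified ones.
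To our knowledge, Faltings' bound has remained open in the ramified case.

A categorical approach to cohomological dimension is due to Matsui, Nam, Takahashi, Tri and Yen \cite{MNTTY}.
They call a subcategory of modules {\em $n$-wide} if it is closed under extensions and contains the two end terms of every exact sequence $0\to M\to X^0\to\cdots\to X^n\to N\to0$ whose terms $X^i$ it contains.
For a specialization-closed subset $\Phi$ of $\Spec R$, let $\supp^{-1}(\Phi^\complement)$ consist of the modules whose small support does not meet $\Phi$, and write $\wdim\Phi$ for the least $n$ such that this subcategory is $n$-wide.
Their main theorem says that $\cd\Phi\le n$ implies $\wdim\Phi\le n$, and that the converse holds for $n\le1$, for $n\ge\dim R-1$, and for three special classes of closed subsets; the case $n=1$ goes back to \cite{AMSTV}.
They also give counterexamples to the converse for $2\le n\le\dim R-2$.
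Matsui and Takahashi \cite{MT} have since classified certain $n$-wide subcategories by what they call $n$-coherent subsets.
Two questions remain: which subsets $\Phi$ satisfy $\wdim\Phi\le n$, and what is the best bound for $\cd\Phi$ that this condition implies?

We answer both questions for each regular local ring, and the second for the class of all noetherian rings.

\begin{thm}[Theorems \ref{reg}, \ref{fal}, \ref{pairs} and \ref{triples}]\label{main}
\begin{enumerate}[\rm(1)]
\item
Let $R$ be a regular ring, $\Phi$ a specialization-closed subset of $\Spec R$, and $n\ge0$ an integer.
Then $\supp^{-1}(\Phi^\complement)$ is $n$-wide if and only if every minimal element of $\Phi$ has height at most $n$.
If this holds, $n\ge1$ and $1\le d=\dim R<\infty$, then
$$
\cd\Phi\le d-\left\lfloor\frac{d-1}{n}\right\rfloor.
$$
\item
Let $R$ be any regular local ring of dimension $d\ge1$.
As $\Phi$ runs over the nonempty specialization-closed subsets, the pairs $(\wdim\Phi,\cd\Phi)$ that occur are exactly $(0,0)$ and the pairs $(n,c)$ with $1\le n\le c\le d-\lfloor(d-1)/n\rfloor$.
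\item
Let $n,c,d\ge0$ be integers.
The following are equivalent.
\begin{enumerate}[\rm(a)]
\item
There exist a noetherian ring $R$ of dimension $d$ and a nonempty specialization-closed subset $\Phi$ of $\Spec R$ with $\wdim\Phi=n$ and $\cd\Phi=c$.
\item
Either $n=c\le d$, or $2\le n<c<d$.
\end{enumerate}
In {\rm(a)} one may take $\Phi$ closed and $R$ a normal local domain essentially of finite type over any given field.
\end{enumerate}
\end{thm}

There is no assumption on characteristic or ramification in Theorem \ref{main}, so (1) contains the missing case of Faltings' bound.
That bound equals $n$ when $n=1$ or $d-1\le n\le d$.
It thus interpolates between the ranges in which \cite{MNTTY} proves the converse for all rings, and one might expect it to hold for all rings as well.
Assertion (3) shows that it does not: for $2\le n\le d-1$, the best general consequence of $n$-wideness is $\cd\Phi\le d-1$.
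A bound involving the embedding codimension does survive; see Corollary \ref{codim}.

Our proof of the inequality in (1) follows the scheme of Faltings \cite{Fal}, also used in \cite{HL,Bat}: an inductive vanishing criterion is obtained from local cohomology along the diagonal.
The device that makes a diagonal available over a ramified ring is to lift a perfectoid algebra to an unramified ring by means of $A_{\inf}$.
It appears in Ma's proof \cite{Ma} of the positivity of Serre's intersection multiplicity.
What we add is a dimension estimate for the local cohomology of such a lift along the diagonal, and a nonvanishing statement deduced from Bhatt's theorem \cite{Bha} on absolute integral closures.
The latter replaces the finiteness properties of local cohomology used in \cite{Bat}.
The examples for (3) are cones over subvarieties of the affine flag variety of $\SL_2$.

The paper has three further sections.
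Section 2 develops the basic properties of $\wdim\Phi$ and computes it over regular rings.
Section 3 proves Faltings' bound for all regular rings and completes the proofs of (1) and (2).
In Section 4, we obtain $2$-wide subcategories from torsors with affine total space, and prove (3).

\section{A characterization of $n$-wideness over regular rings}

The following conventions are in force from now on.

\begin{conv}
The letter $R$ denotes a commutative noetherian ring, and $\Phi$ a specialization-closed subset of $\Spec R$.
Modules need not be finitely generated, and complexes are indexed cohomologically.
For a module $M$ we put $\dim M=\sup\{\dim R/\p\mid\p\in\Supp M\}$ and $\supp M=\{\p\mid M\ltensor_R\kappa(\p)\not\cong0\}$.
We write $\H^i_\Phi=\varinjlim_{\V(I)\subseteq\Phi}\H^i_I$ for the derived functors of the $\Phi$-torsion functor $\Gamma_\Phi$, and $\cd\Phi$ for the supremum of the integers $i$ with $\H^i_\Phi\ne0$.
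Every local ring has a balanced big Cohen--Macaulay module, that is, a module $B$ with $\m B\ne B$ on which each system of parameters is a regular sequence; see \cite{Ho,And} and \cite[Section 8.5]{BH}.
For such a module, $\H^i_\m(B)$ is nonzero exactly when $i$ is the dimension of the ring.
\end{conv}

We shall compare $\cd\Phi$ with two other invariants.

\begin{dfn}
Put $\X_\Phi=\supp^{-1}(\Phi^\complement)$.
The {\em wide dimension} and the {\em big height} of $\Phi$ are
$$
\wdim\Phi=\inf\{n\ge0\mid\X_\Phi\text{ is $n$-wide}\},\qquad
\bight\Phi=\sup\{\height\p\mid\p\text{ is minimal in }\Phi\},
$$
with $\bight\emptyset=0$.
For an ideal $I$, we write $\wdim I$ and $\bight I$ for the invariants of $\V(I)$.
\end{dfn}

\begin{rem}\label{known}
We use the following results of \cite{MNTTY}.
\begin{enumerate}[(1)]
\item
The functors $\H^i_\Phi$ commute with localization.
A module $M$ is in $\X_\Phi$ if and only if $\RG_\Phi M=0$.
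If $\dim R<\infty$, then $\cd\Phi=\sup\{i\mid\H^i_\Phi(R)\ne0\}\le\dim R$.
See \cite[Section 3]{MNTTY}.
\item
The subcategory $\X_\Phi$ is $n$-wide if and only if $n\ge\wdim\Phi$; see \cite[Remark 4.2]{MNTTY}.
\item
Let $\Phi\ne\emptyset$.
Then $\wdim\Phi\le\cd\Phi$.
Equality holds if $\wdim\Phi\le1$, and also if $\cd\Phi=\dim R<\infty$.
See \cite[Theorems 4.3 and 4.9]{MNTTY}.
\end{enumerate}
\end{rem}

Wideness is a rigidity property of local cohomology.
The equivalence of the first two conditions below is contained in \cite[Sections 3 and 4]{MT}; we also need the version for complexes.

\begin{prop}\label{rigid}
For an integer $n\ge0$ the following are equivalent.
\begin{enumerate}[\rm(1)]
\item
The subcategory $\X_\Phi$ is $n$-wide.
\item
Every module $M$ with $\H^{\le n}_\Phi(M)=0$ satisfies $\RG_\Phi M=0$.
\item
Every bounded complex $C$ with $\H^{>0}(C)=0$ and $\H^{\le n}_\Phi(C)=0$ satisfies $\RG_\Phi C=0$.
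\end{enumerate}
\end{prop}

\begin{proof}
(1) $\Rightarrow$ (3):
Let $(E,\partial)$ be a minimal injective resolution of $C$.
If $i$ is the least integer with $\Gamma_\Phi E^i\ne0$, then $\Gamma_\Phi E^i$ meets the essential submodule $\Ker\partial^i$ nontrivially, so that $\H^i_\Phi(C)\ne0$.
Hence $\Gamma_\Phi E^i=0$, and so $E^i\in\X_\Phi$, for all $i\le n$.
As $\H^{>0}(C)=0$, the complex $E^0\to E^1\to\cdots$ is an injective resolution of $Z=\Ker\partial^0$.
By (1) we have $Z\in\X_\Phi$.
Since $\Gamma_\Phi E^{<0}=0$, we get $\RG_\Phi C\cong\RG_\Phi Z=0$.

(3) $\Rightarrow$ (2) is trivial.

(2) $\Rightarrow$ (1):
Closure under extensions is clear.
An exact sequence $0\to M\to X^0\to\cdots\to X^n\to N\to0$ with all $X^i\in\X_\Phi$ gives $\RG_\Phi M\cong(\RG_\Phi N)[-n-1]$.
Thus $\H^{\le n}_\Phi(M)=0$, and both $\RG_\Phi M$ and $\RG_\Phi N$ vanish by (2).
\end{proof}

Here are three consequences.

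\begin{cor}\label{basic}
\begin{enumerate}[\rm(1)]
\item
Let $R\to S$ be a homomorphism of noetherian rings, and let $\Psi\subseteq\Spec S$ be the preimage of $\Phi$.
Then $\wdim\Psi\le\wdim\Phi$.
\item
For an ideal $I$ and an element $y$ of $R$ one has $\wdim(I+(y))\le\wdim I+1$.
\item
One has $\bight\Phi\le\wdim\Phi$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) We have $\H^i_\Psi(M)\cong\H^i_\Phi(M)$ for every $S$-module $M$, and Proposition \ref{rigid} applies.

(2) Let $n=\wdim I$ and suppose $\H^{\le n+1}_{I+(y)}(M)=0$.
The complex $C=(\RG_{(y)}M)[1]$ satisfies $\H^{>0}(C)=0$ and $\H^{\le n}_I(C)=0$.
Hence $(\RG_{I+(y)}M)[1]\cong\RG_IC=0$ by Proposition \ref{rigid}(3).

(3) Let $\p$ be minimal in $\Phi$, and let $B$ be a balanced big Cohen--Macaulay $R_\p$-module.
Then $\H^i_\Phi(B)\cong\H^i_{\p R_\p}(B)$ is nonzero exactly for $i=\height\p$.
Proposition \ref{rigid}(2) gives $\height\p\le\wdim\Phi$.
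\end{proof}

Upper bounds for the wide dimension come from torsion modules of small flat dimension.

\begin{prop}\label{flat}
Let $n\ge0$.
Suppose that for each $\q\in\Phi$ there is an $R$-module $B$ with $\Supp B\subseteq\Phi$, $B\otimes_R\kappa(\q)\ne0$ and $\fd_RB\le n$.
Then $\wdim\Phi\le n$.
\end{prop}

\begin{proof}
Let $M$ be a module with $\H^{\le n}_\Phi(M)=0$.
Fix $\q\in\Phi$ and a corresponding module $B$.
Since $\Supp B\subseteq\Phi$, we have
$$
B\ltensor_RM\cong\RG_\Phi B\ltensor_RM\cong B\ltensor_R\RG_\Phi M.
$$
The left-hand side has cohomology only in degrees $\le0$.
The right-hand side has cohomology only in degrees $\ge1$, because $\fd_RB\le n$.
So both vanish, and $(B\ltensor_R\kappa(\q))\otimes_{\kappa(\q)}(M\ltensor_R\kappa(\q))\cong0$.
The first factor is nonzero, whence $\q\notin\supp M$.
Thus $M\in\X_\Phi$, and Proposition \ref{rigid} applies.
\end{proof}

Over a regular ring such modules always exist, and we reach the goal of this section.

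\begin{thm}\label{reg}
If $R$ is regular, then $\wdim\Phi=\bight\Phi$.
\end{thm}

\begin{proof}
By Corollary \ref{basic}(3), it suffices to check the hypothesis of Proposition \ref{flat} for $n=\bight\Phi$ when this is finite.
Let $\q\in\Phi$, choose a minimal element $\p$ of $\Phi$ contained in $\q$, and let $B$ be a balanced big Cohen--Macaulay module over $R_\q/\p R_\q$.
Then $\Supp_RB\subseteq\V(\p)\subseteq\Phi$ and $B\otimes_R\kappa(\q)\ne0$.
It remains to show $\fd_RB\le\height\p$, and for this we may replace $R$ by $R_\q$.

The number $t=\fd_RB$ is finite.
Choose a prime $\mathfrak a$ with $\Tor_t^R(R/\mathfrak a,B)\ne0$.
As $\Tor_t^R(-,B)$ is left exact, we have $\Tor_t^R(\kappa(\mathfrak a),B)\ne0$.
In particular $\mathfrak a\supseteq\p$.
This Tor module is the $t$th Koszul homology of $B_{\mathfrak a}$ on a regular system of parameters of $R_{\mathfrak a}$.
Now $\mathfrak a$ contains $\height(\mathfrak a/\p)=\height\mathfrak a-\height\p$ elements which form part of a system of parameters of $R/\p$, and hence a $B$-regular sequence.
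The depth sensitivity of the Koszul complex \cite[Theorem 1.6.16]{BH} yields $t\le\height\mathfrak a-\height(\mathfrak a/\p)=\height\p$.
\end{proof}

\begin{rem}
Let $I$ be a proper ideal of an arbitrary noetherian ring $R$.
Taking $M=R$ in Proposition \ref{rigid} and $B=R/I$ in Proposition \ref{flat}, we get $\grade I\le\wdim I\le\pd_RR/I$.
So $\wdim I=\grade I$ for every perfect ideal, in any characteristic.
For the perfect ideals in \cite[Theorem 1.1(1c),(1d)]{MNTTY}, the converse proved there therefore amounts to the equality $\cd I=\grade I$.
\end{rem}

\section{Faltings' bound for arbitrary regular rings}

We first work over a complete ring, in the following setting.

\begin{nota}\label{setup}
Up to and including Proposition \ref{crit}, let $(R,\m,k)$ be a complete regular local ring of dimension $d$ with $k$ perfect.
Fix a prime ideal $P$ of $R$ and put $e=\dim R/P=d-\height P$.
Let $V=k$ if $R$ contains a field.
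Otherwise let $V=W(k)$ and $p=\operatorname{char}k$.
By Cohen's theorem there is a surjection $Q=V[[x_1,\dots,x_d]]\to R$ sending the $x_i$ to a regular system of parameters.
It is an isomorphism if $R$ contains a field.
Otherwise its kernel contains an element $g=p-f$ with $f\in(x_1,\dots,x_d)Q$, and $R=Q/(g)$ because $Q/(g)$ is regular of dimension $d$.
Let $\n$ be the maximal ideal of $Q$.
We regard $R$-modules as $Q$-modules, and identify ideals of $R$ with their preimages in $Q$.
\end{nota}

In mixed characteristic we lift a big Cohen--Macaulay $R/P$-algebra to $Q$.
The lifting is a variant of the Tor-independence lemma in \cite[Section 3]{Ma}.

\begin{prop}\label{lift}
There is a $Q$-module $A$ with the following properties.
\begin{enumerate}[\rm(1)]
\item
If $R$ contains a field, then $PA=0$, $\H^{<e}_\n(A)=0$ and $\H^e_\n(A)\ne0$.
\item
If $R$ has mixed characteristic, then
\begin{enumerate}[\rm(a)]
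\item
$p$ and $g$ are nonzerodivisors on $A$;
\item
$P$ annihilates $A/gA$, and it annihilates $A/pA$ if $p\in P$;
\item
$\H^{<e}_\n(A/pA)=0$ and $\H^e_\n(A/pA)\ne0$.
\end{enumerate}
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take a balanced big Cohen--Macaulay $R/P$-module.

(2) Let $S^+$ be an absolute integral closure of $S=R/P$, and let $B$ be its $p$-adic completion.
One has $\H^{<e}_\m(S^+)=0$.
This is due to Hochster and Huneke \cite{HH} if $p\in P$, and to Bhatt \cite[Theorem 5.1]{Bha}, applied to the normalization of $S$, if $p\notin P$.
Also $\H^{>e}_\m(S^+)=0$, and $\RG_\m S^+\ne0$ since $\m S^+\ne S^+$.
In the first case $B=S^+$.
In the second case $p$ acts invertibly on the cone of $S^+\to B$.
So in both cases
\begin{equation}\label{cm}
\H^i_\m(B)\ne0\iff i=e.
\end{equation}

The ring $B$ is perfectoid; see \cite[Section 3]{BIM}.
Let $B^\flat=\varprojlim_{b\mapsto b^p}B/pB$ be its tilt, and put $A=W(B^\flat)$.
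We recall from \cite[Section 3, especially Lemma 3.10 and Remark 3.11]{BMS} that Fontaine's map $\theta:A\to B$ is surjective, and that any element $(\xi_0,\xi_1,\dots)$ of $\Ker\theta$ whose Witt coordinate $\xi_1$ is a unit is a nonzerodivisor generating $\Ker\theta$.

We make $A$ into a $Q$-algebra.
Put $Q_\infty=\bigcup_jV[[x_1^{1/p^j},\dots,x_d^{1/p^j}]]$.
This ring is $p$-torsion-free, and $C=Q_\infty/pQ_\infty$ is a perfect local ring with residue field $k$.
Hence the $p$-adic completion of $Q_\infty$ is $W(C)$, and $x_i$ is the Teichm\"uller lift of its class in $C$.
Choosing compatible $p$-power roots of the $x_i$ in $S^+$, we extend $Q\to S$ to $Q_\infty\to S^+$, and then to $\alpha:W(C)\to B$.
Reduction modulo $p$ gives $C\to B/pB$, which lifts uniquely to $\varphi:C\to B^\flat$.
The maps $\alpha$ and $\theta\circ W(\varphi)$ agree on Teichm\"uller elements, and so they are equal.
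Let $Q$ act on $A$ through $W(\varphi)$.
Then $\theta$ is a map of $Q$-algebras, and in particular $\theta(g)=0$.

The map $W(C)\to W(k)$ kills the $x_i$, so it sends $g$ to $p=(0,1,0,\dots)$.
Thus the Witt coordinate $g_1$ is a unit of $C$, and its image is a unit of $B^\flat$.
It follows that $g$ is a nonzerodivisor on $A$ and that $A/gA\cong B$.
Since $B^\flat$ is perfect, $p$ is a nonzerodivisor on $A$.
If $p\in P$, then $B$ is perfect and $\Ker\theta=pA$.
This proves (a) and (b).

The kernel of $g$ on the $\n$-torsion module $\H^i_\n(A)$ is a quotient of $\H^{i-1}_\m(B)$.
By \eqref{cm} we get $\H^i_\n(A)=0$ for $i\ne e+1$, and then $\H^{e+1}_\n(A)\ne0$ because $\RG_\m B\ne0$.
Therefore $\H^{<e}_\n(A/pA)=0$, and $\H^e_\n(A/pA)$ is the kernel of $p$ on $\H^{e+1}_\n(A)$, which is nonzero.
\end{proof}

Next we take local cohomology along the diagonal.
Let $T=V[[x_1,\dots,x_d,y_1,\dots,y_d]]$, and let $\iota_1,\iota_2:Q\to T$ be the flat homomorphisms given by $x_i\mapsto x_i$ and $x_i\mapsto y_i$ respectively.
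Put $\Delta=(x_1-y_1,\dots,x_d-y_d)$.
For complexes $L,N$ of $Q$-modules we set
$$
L\boxtimes N=(L\otimes_{Q,\iota_1}T)\ltensor_T(N\otimes_{Q,\iota_2}T),\qquad
L\star N=\RG_\Delta(L\boxtimes N).
$$
The operation $\star$ is exact in each variable, and its cohomology commutes with filtered colimits of modules.
Fix $A$ as in Proposition \ref{lift}, and put $F^i(N)=\H^i(A\star N)$.

\begin{prop}\label{diag}
Let $N$ be an $R$-module.
\begin{enumerate}[\rm(1)]
\item
One has $F^i(N)=0$ for $i>d$.
\item
One has $A\star N_h=0$ for all $h\in P$.
\item
One has $F^i(N)=0$ for $i>e+\dim N$.
\item
If $N$ is nonzero and $\m$-torsion, then $F^e(N)\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The complex $A\boxtimes N$ has cohomology only in degrees $\le0$, and $\Delta$ is generated by $d$ elements.

(2) We begin with an observation.
Let $L,L'$ be $Q$-modules, and let $h\in Q$ act bijectively on one of them and locally nilpotently on the other.
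Then $L\star L'=0$.
Indeed, one of $\iota_1(h),\iota_2(h)$ acts bijectively on $\H^i(L\star L')$ and the other acts locally nilpotently, while their difference lies in $\Delta$ and so acts locally nilpotently too.

If $R$ contains a field, the assertion follows at once, since $PA=0$.
Suppose that $R$ has mixed characteristic, and put $D=A_g/A$.
The observation gives $A_g\star N=0$ for every $R$-module $N$.
Hence the exact sequence $0\to A\to A_g\to D\to0$ yields
\begin{equation}\label{shift}
A\star N\cong(D\star N)[-1].
\end{equation}
The module $D$ is the union of the submodules $g^{-j}A/A\cong A/g^jA$, which are annihilated by $P^j$.
So $\Supp D\subseteq\V(P)$.
For $h\in P$ the observation now gives $D\star N_h=0$, and \eqref{shift} applied to $N_h$ finishes the proof.

(3) Using filtered colimits and prime filtrations, we may assume $N=R/\q$ with $\q$ prime.
Put $s=\dim R/\q$ and $\overline T=T/(\iota_1(P)T+\iota_2(\q)T)$, and let $Z=\Spec\overline T$.
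The closed fiber of the local homomorphism $R/P\to\overline T$ is $R/\q$ in equal characteristic, and is $R/(\q+pR)$ in mixed characteristic.
Hence $\dim Z\le e+s$.
In mixed characteristic we have $\dim Z\le e+s-1$ if $p\notin\q$, and by symmetry also if $p\notin P$.
If $L$ is a $Q$-module such that the cohomology of $L\boxtimes N$ is supported in $Z$, then Grothendieck's vanishing theorem gives
\begin{equation}\label{groth}
\H^i(L\star N)=0\quad\text{for }i>\dim Z.
\end{equation}
This applies in particular when $\Supp L\subseteq\V(P)$.
There are three cases.

If $R$ contains a field, apply \eqref{groth} to $L=A$.

If $R$ has mixed characteristic and $p\notin P\cap\q$, apply \eqref{groth} to $L=D$.
By \eqref{shift} we obtain $F^i(N)\cong\H^{i-1}(D\star N)=0$ for $i>e+s$.

Finally, let $R$ have mixed characteristic and $p\in P\cap\q$.
For $h\in P$, the element $p$ acts bijectively on $A_h$ by Proposition \ref{lift}(2a),(2b), and it acts as zero on $N$.
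Since $\iota_1(p)=\iota_2(p)$, we get $A_h\boxtimes N=0$.
Thus the cohomology of $A\boxtimes N$ is supported in $Z$, and \eqref{groth} applies to $L=A$.

(4) The complex $A\boxtimes k$ is $A$ in equal characteristic and $A/pA$ in mixed characteristic, with the $y_i$ acting as zero.
So $A\star k$ is $\RG_\n A$ or $\RG_\n(A/pA)$, and Proposition \ref{lift} gives $F^{<e}(k)=0$ and $F^e(k)\ne0$.
By induction on length and passage to colimits, $F^{e-1}$ vanishes on all $\m$-torsion $R$-modules.
Hence an embedding $k\hookrightarrow N$ induces an embedding $F^e(k)\hookrightarrow F^e(N)$.
\end{proof}

These four properties suffice for a vanishing criterion of the type of \cite[Satz 1]{Fal} and \cite[Section 2]{Bat}.

\begin{prop}\label{crit}
Let $I\subseteq P$ be an ideal of $R$, let $M$ be an $R$-module, and let $t>\height P$ be an integer.
Suppose that $\H^{>t}_I(M)=0$, and that $\dim\H^{t-j}_I(M)\le j$ for $j=0$ and for $1\le j<\height P$.
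Then $\H^t_I(M)=0$.
\end{prop}

\begin{proof}
Let $C$ be the \v Cech complex of $M$ on generators of $I$, so that $\H^i(C)=\H^i_I(M)$.
Its terms in positive degrees are direct sums of modules $M_h$ with $h\in P$.
Hence $A\star C\cong A\star M$ by Proposition \ref{diag}(2).
The exact triangle $\tau^{<t}C\to C\to\H^t_I(M)[-t]\to(\tau^{<t}C)[1]$ gives an exact sequence
$$
F^{e+t}(M)\to F^e(\H^t_I(M))\to F^{e+t+1}(\tau^{<t}C).
$$
The first term is zero by Proposition \ref{diag}(1), as $e+t>d$.
The third term has a finite filtration by subquotients of the modules $F^{e+j+1}(\H^{t-j}_I(M))$ with $j\ge1$.
These vanish by Proposition \ref{diag}(1) if $j\ge\height P$, and by Proposition \ref{diag}(3) if $j<\height P$.
Therefore $F^e(\H^t_I(M))=0$.
As $\H^t_I(M)$ is $\m$-torsion, it is zero by Proposition \ref{diag}(4).
\end{proof}

We now leave the setting of Notation \ref{setup}.
For integers $n,m\ge1$ put
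$$
b_n(m)=m-\left\lfloor\frac{m-1}{n}\right\rfloor.
$$
Then $b_n(m)=m$ for $m\le n$, and $b_n(m+1)-b_n(m)\in\{0,1\}$.
Together with Theorem \ref{reg}, the next result proves Theorem \ref{main}(1).

\begin{thm}\label{fal}
Let $R$ be a regular ring and let $n,m\ge1$.
Suppose that $\bight\Phi\le n$.
Then $\H^i_\Phi(M)=0$ for all $i>b_n(m)$ and all $R$-modules $M$ with $\dim M\le m$.
\end{thm}

\begin{proof}
Each closed subset of $\Phi$ is contained in $\V(\p_1\cap\cdots\cap\p_r)$ for some minimal elements $\p_1,\dots,\p_r$ of $\Phi$.
Passing to the colimit and localizing, we may thus assume that $R$ is local and $\Phi=\V(I)$ with $I$ a proper ideal.
We argue by induction on $m$, for all $R$, $I$ and $M$ at once.
For $m\le n$ the assertion is Grothendieck's vanishing theorem, so let $m>n$.

There is a flat local homomorphism $R\to R'$ such that $R'$ is complete, $\m R'$ is its maximal ideal, and its residue field is algebraically closed.
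The ring $R'$ is regular, and $\dim_{R'}(M\otimes_RR')\le m$.
By going-down and the dimension formula for flat maps, a minimal prime of $IR'$ lies over a minimal prime of $I$ of the same height.
Flat base change therefore allows us to assume that $R$ is complete with perfect residue field.

Suppose that the largest integer $t$ with $\H^t_I(M)\ne0$ exists and exceeds $b_n(m)$.
Then $t>b_n(n)=n$.
Let $0\le j\le n-1$, and let $\q$ be a prime with $\dim R/\q>j$.
We have $\dim_{R_\q}M_\q\le m-j-1$ and $1\le m-j-1<m$.
Moreover,
$$
b_n(m-j-1)=m-j-1-\left\lfloor\frac{m-j-2}{n}\right\rfloor
\le m-j-1-\left\lfloor\frac{m-1-n}{n}\right\rfloor=b_n(m)-j<t-j.
$$
So $\H^{t-j}_I(M)_\q=0$ by the induction hypothesis.
This shows $\dim\H^{t-j}_I(M)\le j$ for $0\le j\le n-1$.
Applying Proposition \ref{crit} to a minimal prime $P$ of $I$, we get $\H^t_I(M)=0$, a contradiction.
\end{proof}

No further constraint holds over any regular local ring.
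The ideals used to see this are those of Lyubeznik \cite{Lyu}; see also \cite[Section 3]{Bat} and \cite[Example 4.16]{MNTTY}.

\begin{thm}\label{pairs}
Let $R$ be a regular local ring of dimension $d\ge1$.
A pair of integers $(n,c)$ equals $(\wdim\Phi,\cd\Phi)$ for some $\Phi\ne\emptyset$ if and only if $n=c=0$ or $1\le n\le c\le b_n(d)$.
\end{thm}

\begin{proof}
The condition is necessary by Remark \ref{known}(3) and Theorems \ref{reg} and \ref{fal}.
Conversely, if $n=c$, take the ideal generated by $n$ members of a regular system of parameters.

Let $1\le n<c\le b_n(d)$.
Choose $t$ with $n<t\le d$ and $b_n(t)=c$, and put $r=\lfloor(t-1)/n\rfloor\ge1$.
Divide $t$ members of a regular system of parameters into nonempty blocks of sizes $n_0,\dots,n_r\le n$ with $n_0=n$.
Let $\p_0,\dots,\p_r$ be the prime ideals they generate, and put $I=\p_0\cap\cdots\cap\p_r$.
Then $\wdim I=n$ by Theorem \ref{reg}.

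The cohomology of the structure sheaf of $\Spec R\setminus\V(\p_i)$ is computed by a \v Cech complex $K_i$ of flat modules in degrees $0,\dots,n_i-1$.
That of $\Spec R\setminus\V(I)$ is computed by $K_0\otimes_R\cdots\otimes_RK_r$, which lies in degrees $0,\dots,c-1$ since $c=t-r$.
Its cohomology in degree $c-1$ is $\bigotimes_i\H^{n_i-1}(K_i)$, which surjects onto $\bigotimes_i\H^{n_i}_{\p_i}(R)\cong\H^t_{\p_0+\cdots+\p_r}(R)\ne0$.
As $c\ge2$, we conclude that $\cd I=c$.
\end{proof}

Since Theorem \ref{fal} is stated for modules, it also gives information on singular rings.

\begin{cor}\label{codim}
Let $(R,\m,k)$ be a local ring of dimension $d\ge1$ whose completion is equidimensional, and put $r=\dim_k\m/\m^2-d$.
If $\X_\Phi$ is $n$-wide for some $n\ge1$, then $\cd\Phi\le d-\lfloor(d-1)/(n+r)\rfloor$.
\end{cor}

\begin{proof}
By Corollary \ref{basic}(1) and flat base change, we may assume that $R$ is complete.
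Then $R$ is a quotient of a regular local ring $S$ of dimension $d+r$, which may be ramified.
A minimal element $\p$ of $\Phi$ has height at most $n$ in $R$ by Corollary \ref{basic}(3).
As $R$ is equidimensional and catenary, $\dim R/\p\ge d-n$.
So $\Phi$ has big height at most $n+r$ as a subset of $\Spec S$.
Apply Theorem \ref{fal} over $S$ with $m=d$.
\end{proof}

\section{$2$-wide subcategories and large cohomological dimension}

In this section $k$ is an arbitrary field.
Our source of $2$-wide subcategories is the familiar fact that a representation of a unipotent group with vanishing first cohomology has no higher cohomology.
We use it in the following form, in which schemes and groups need not be of finite type.

\begin{prop}\label{tors}
Let $R$ be a noetherian $k$-algebra, $I$ an ideal, and $U=\Spec R\setminus\V(I)$.
Let $G$ be an affine group scheme over $k$, and let $\pi:X\to U$ be a Zariski-locally trivial $G$-torsor.
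Assume that
\begin{enumerate}[\rm(i)]
\item
the scheme $X$ is affine;
\item
every nonzero representation of $G$ has a one-dimensional subrepresentation;
\item
the line bundle on $U$ associated with each character of $G$ is trivial.
\end{enumerate}
Then $\wdim I\le2$.
\end{prop}

\begin{proof}
The functor sending a representation of $G$ to the associated quasi-coherent sheaf on $U$ is exact and commutes with filtered colimits.
It sends $k\subseteq k[G]$ to $\OO_U\subseteq\pi_*\OO_X$.
The representation $k[G]/k$ is the union of its finite-dimensional subrepresentations.
By (ii) and (iii), the sheaf $\mathcal C=\pi_*\OO_X/\OO_U$ is therefore a filtered union of finite iterated extensions of $\OO_U$.
In particular it is flat.

Let $M$ be an $R$-module with $\H^{\le2}_I(M)=0$, and let $\mathcal F$ be the associated sheaf on $U$.
Recall that $\H^i(U,\mathcal F)\cong\H^{i+1}_I(M)$ for $i\ge1$.
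In the exact sequence
$$
0\to\mathcal F\to\mathcal F\otimes\pi_*\OO_X\to\mathcal F\otimes\mathcal C\to0
$$
the middle term is $\pi_*\pi^*\mathcal F$, which has no higher cohomology since $\pi$ and $X$ are affine.
Thus $\H^{i+1}(U,\mathcal F)\cong\H^i(U,\mathcal F\otimes\mathcal C)$ for $i\ge1$.
Since $U$ is noetherian, the structure of $\mathcal C$ shows that $\H^i(U,\mathcal F)=0$ implies $\H^i(U,\mathcal F\otimes\mathcal C)=0$.
Starting from $\H^1(U,\mathcal F)=0$, we obtain $\H^i(U,\mathcal F)=0$ for all $i\ge1$.
So $\RG_IM=0$, and Proposition \ref{rigid} applies.
\end{proof}

Already over a quadric hypersurface, Faltings' bound fails with $n$ the wide dimension.

\begin{ex}\label{quadric}
Let $S=k[x_1,x_2,x_3,y_1,y_2,y_3]/(x_1y_1+x_2y_2+x_3y_3)$ and $J=(x_1,x_2,x_3)\cap(y_1,y_2,y_3)$, and put $U=\Spec S\setminus\V(J)$.
Sending a matrix to its first column and the last row of its inverse makes $\SL_3$ a Zariski-locally trivial torsor over $U$ under the upper unitriangular group.
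Hence $\wdim J\le2$.
On the other hand, $U$ is the natural $\Gm^2$-torsor over the flag threefold $W\subseteq\mathbb P^2\times\mathbb P^2$.
So $\H^{i+1}_J(S)\cong\bigoplus_{a,b\in\Z}\H^i(W,\OO(a,b))$ for $i\ge1$.
This is zero for $i>3$, and is nonzero for $i=3$ as $\omega_W=\OO(-2,-2)$.

Let $R$ be the localization of $S$ at the origin, and $I=JR$.
Then $\dim R=5$ and $\cd I=4$, while $\wdim I=2$ by Corollary \ref{basic}(1) and Remark \ref{known}(3).
As $b_2(5)=3$ and $b_3(5)=4$, the term $r$ cannot be dropped from Corollary \ref{codim}, and the bound given there is attained in this example.
\end{ex}

To reach all dimensions we need projective varieties of large dimension carrying an affine torsor under a solvable group of rank one.
We take them from the standard lattice model of the affine flag variety, and include the details.
Let $G$ be the Iwahori group scheme, given on $k$-algebras $S$ by
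$$
G(S)=\{h=(h_{ij})\in\SL_2(S[[t]])\mid h_{21}\in tS[[t]]\},
$$
and let $\chi$ be the character $h\mapsto h_{11}\bmod t$.
Every finite-dimensional representation of $G$ factors through the image of $G$ in some $\SL_2(k[t]/(t^j))$.
This image is a semidirect product of $\Gm$ and the unipotent normal subgroup $\Ker\chi$.
Hence $G$ satisfies condition (ii) of Proposition \ref{tors}, and its characters are the powers of $\chi$.

\begin{prop}\label{flag}
For each $\ell\ge1$ there exist an integral projective $k$-scheme $W$ of dimension $\ell$ and a Zariski-locally trivial $G$-torsor $X\to W$ such that $X$ is affine.
\end{prop}

\begin{proof}
By a {\em lattice of colength $j$} over a $k$-algebra $S$ we mean an $S[[t]]$-submodule $\Lambda$ of $S[[t]]^2$ containing $t^jS[[t]]^2$ such that $S[[t]]^2/\Lambda$ is a projective $S$-module of rank $j$.
The pairs $(\Lambda,\Lambda')$ of lattices of colengths $\ell$ and $\ell+1$ with $\Lambda'\subseteq\Lambda$ are the $S$-points of a closed subscheme $Y$ of a product of two Grassmannians.
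Let $X_0$ be the affine scheme whose $S$-points are the $2\times2$ matrices $\gamma$ over $S[[t]]$ with $\det\gamma=t^\ell$.

If a matrix $\gamma$ has determinant $t^j$, then its image is a lattice of colength $j$.
Indeed, its cokernel $N$ is killed by $t^j$.
The map sending $v$ to the part of $\gamma^{-1}v\in S((t))^2$ of nonnegative degree is an $S$-linear left inverse of $\gamma$.
So $S[[t]]^2\to N$ splits over $S$, and $N$ is a direct summand of $(S[t]/(t^j))^2$.
Its formation commutes with base change, and over a field it has dimension $j$.
We thus obtain a morphism
$$
\rho:X_0\to Y,\qquad\gamma\mapsto(\gamma S[[t]]^2,\ \gamma\diag(1,t)S[[t]]^2).
$$
The group $G$ is the stabilizer of $\diag(1,t)S[[t]]^2$ in $\SL_2(S[[t]])$.
Therefore two points $\gamma,\gamma'\in X_0(S)$ have the same image if and only if $\gamma'=\gamma h$ for some $h\in G(S)$, and $h$ is then unique.

The matrices $\left(\begin{smallmatrix}t^\ell&a\\0&1\end{smallmatrix}\right)$, with $a$ a polynomial of degree less than $\ell$, define a morphism $\mathbb A^\ell\to Y$ which is injective on geometric points.
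Let $W$ be the closure of its image, with the reduced structure.
Then $W$ is integral and projective of dimension $\ell$, and $X=\rho^{-1}(W)$ is affine, being closed in $X_0$.
It remains to find Zariski-local sections of $X\to W$.

Let $\Spec S$ be an affine open subset of $W$ and $(\Lambda,\Lambda')$ the corresponding pair.
After shrinking we may assume that $N=S[[t]]^2/\Lambda$ is free over $S$.
Let $\tau$ be the action of $t$ on $N$.
It is nilpotent and $S$ is reduced, so $\det(t-\tau)=t^\ell$.
There is an exact sequence
$$
0\to S[[t]]\otimes_SN\xrightarrow{\,t-\tau\,}S[[t]]\otimes_SN\to N\to0.
$$
Hence the zeroth Fitting ideal of $N$ over $S[[t]]$ is $(t^\ell)$, and $\Lambda$ is a finitely generated projective $S[[t]]$-module by Schanuel's lemma.
Inverting $t$ shows that it has rank $2$.
The element $t$ acts nilpotently on the invertible $S$-module $\Lambda/\Lambda'$, and so acts as zero.
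Thus $0\to\Lambda'/t\Lambda\to\Lambda/t\Lambda\to\Lambda/\Lambda'\to0$ is an exact sequence of projective $S$-modules of ranks $1,2,1$.
Shrinking again, we may assume that they are free.
Lift bases of the two outer terms to $v_1\in\Lambda'$ and $v_2\in\Lambda$.
By Nakayama's lemma $v_1,v_2$ form a basis of $\Lambda$, and $v_1,tv_2$ generate $\Lambda'$.
The determinant of $\gamma=(v_1\ v_2)$ generates the Fitting ideal $(t^\ell)$.
After multiplying $v_2$ by a unit we have $\det\gamma=t^\ell$, and $\gamma$ is the required section.
\end{proof}

Passing to a cone over $W$, we get the largest possible gap between the two invariants.

\begin{thm}\label{gap}
For each $\ell\ge1$ there exist a normal local domain $R$ essentially of finite type over $k$ and an ideal $I$ of $R$ such that $\dim R=\ell+2$, $\cd I=\ell+1$ and $\wdim I=2$.
\end{thm}

\begin{proof}
Take $X\to W$ as in Proposition \ref{flag}, and let $\mathcal L$ be the line bundle on $W$ associated with $\chi$.
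Choose a very ample line bundle $\mathcal A$ such that $\mathcal B=\mathcal A\otimes\mathcal L$ is very ample too.
Embed $W$ in a product of two projective spaces by $\mathcal A$ and $\mathcal B$.
Let $S_0$ be its bihomogeneous coordinate ring, a domain of dimension $\ell+2$, and let $J_0$ be the ideal generated by the elements of bidegree $(1,1)$.
Then $U_0=\Spec S_0\setminus\V(J_0)$ is the $\Gm^2$-torsor over $W$ defined by $\mathcal A$ and $\mathcal B$.
Both bundles become trivial on $U_0$, and hence so does $\mathcal L$.

Let $S$ be the normalization of $S_0$, and put $J=J_0S$ and $U=\Spec S\setminus\V(J)$.
The morphism $U\to W$ is affine, so the $G$-torsor $X\times_WU\to U$ has affine total space.
Proposition \ref{tors} gives $\wdim J\le2$.

Let $\nu:W'\to W$ be the normalization.
The scheme $U_0\times_WW'$ is normal, and is finite and birational over $U_0$, so it is $U$.
Hence for $i\ge1$ we have
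$$
\H^{i+1}_J(S)\cong\H^i(U,\OO_U)\cong\bigoplus_{a,b\in\Z}\H^i(W',\nu^*(\mathcal A^a\otimes\mathcal B^b)).
$$
This vanishes for $i>\ell$.
It is nonzero for $i=\ell$, since the part with $b=0$ is the top local cohomology of the section ring of the ample line bundle $\nu^*\mathcal A$.
Choose a maximal ideal $\m$ in the support of $\H^{\ell+1}_J(S)$, and put $R=S_\m$ and $I=JR$.
Then $\dim R=\ell+2$ and $\cd I=\ell+1$.
We have $\wdim I\le2$ by Corollary \ref{basic}(1), and equality holds by Remark \ref{known}(3) as $\cd I\ge2$.
\end{proof}

Adjoining variables now produces all the remaining triples.

\begin{thm}\label{triples}
For integers $n,c,d\ge0$ the following are equivalent.
\begin{enumerate}[\rm(1)]
\item
There exist a noetherian ring $R$ of dimension $d$ and a nonempty specialization-closed subset $\Phi$ of $\Spec R$ with $\wdim\Phi=n$ and $\cd\Phi=c$.
\item
There exist a normal local domain $R$ of dimension $d$, essentially of finite type over $k$, and a proper ideal $I$ of $R$ with $\wdim I=n$ and $\cd I=c$.
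\item
Either $n=c\le d$, or $2\le n<c<d$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (2) $\Rightarrow$ (1) is trivial, and (1) $\Rightarrow$ (3) follows from Remark \ref{known}.
Assume (3).
If $n=c$, take the ideal generated by $n$ variables in $k[z_1,\dots,z_d]$ localized at the origin, and use Theorem \ref{reg}.

Let $2\le n<c<d$.
Theorem \ref{gap} provides a local ring $(R_0,\m_0)$ of dimension $c-n+3$ and an ideal $I_0$ with $\cd I_0=c-n+2$ and $\wdim I_0=2$.
Let $\boldsymbol y=y_1,\dots,y_{n-2}$ and $\boldsymbol z=z_1,\dots,z_{d-c-1}$ be variables, and put
$$
R=R_0[\boldsymbol y,\boldsymbol z]_{(\m_0,\boldsymbol y,\boldsymbol z)},\qquad I=I_0R+(\boldsymbol y).
$$
Then $R$ is a normal local domain of dimension $d$, and $\wdim I\le n$ by Corollary \ref{basic}(1),(2).

The complex $\RG_{(\boldsymbol y)}R$ has only one cohomology module, namely $E=\H^{n-2}_{(\boldsymbol y)}(R)$.
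This module has an exhaustive ascending filtration with quotients $R/(\boldsymbol y)$, so it is faithfully flat over $R_0$.
For every $R_0$-module $M$ and every $i$ we thus have
$$
\H^{i+n-2}_I(M\otimes_{R_0}R)\cong\H^i_{I_0}(M)\otimes_{R_0}E,
$$
and this vanishes if and only if $\H^i_{I_0}(M)$ does.
Taking $M=R_0$ gives $\cd I=c$.
Since $\wdim I_0>1$, Proposition \ref{rigid} yields a module $M$ with $\H^{\le1}_{I_0}(M)=0$ and $\RG_{I_0}M\ne0$.
Then $\H^{\le n-1}_I(M\otimes_{R_0}R)=0$ and $\RG_I(M\otimes_{R_0}R)\ne0$, so that $\wdim I\ge n$.
\end{proof}

\begin{rem}
Theorems \ref{pairs} and \ref{triples} determine the optimal bounds when $R$ is regular local and when $R$ is unrestricted.
We do not know the optimal bound for a prescribed positive embedding codimension; apart from Example \ref{quadric}, we make no claim that Corollary \ref{codim} is sharp there.
Nor have we extended to mixed characteristic the refinements of Faltings' bound that \cite{HL} obtains under irreducibility hypotheses.
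\end{rem}

\end{document}
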